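\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Homogenization of mean-field games with common noise]{Homogenization of mean-field games systems with common noise in random environments}
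\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homogenization, in the small viscosity limit, for forward-backward mean-field games systems with local monotone coupling and common noise. The Hamiltonian need not be separated, the game need not be potential, and the data are not prepared. If the environment is stationary ergodic in space-time and is revealed to the players as time passes, the limit is a deterministic and well-posed extended mean-field games system. For environments built from independent random variables that enter the coefficients at lower order, the density and the flux converge at an algebraic rate, with no regularity assumption on the limit. If the common noise is a Brownian motion of order one, the limit is stochastic and keeps the structure of a game.
\end{abstract}

\maketitle

\noindent{\bf AMS Class. Numbers} 35B27, 35Q89, 35R60, 49N80, 60H15

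\section{Introduction}

This paper is about the homogenization of mean-field games (mfg) whose players interact locally, move in a rapidly varying random environment, and are exposed to a common noise. In $Q=(0,T)\times\T^d$ we consider the forward-backward system
\begin{equation}\label{mfg}
\begin{cases}
du^\ep=\big[-\ep\nu\Delta u^\ep+H^\ep(Du^\ep,m^\ep,t,x)\big]dt+dM^\ep, & u^\ep(T)=g^\ep,\\[1.5mm]
\partial_tm^\ep-\ep\nu\Delta m^\ep-\dv B^\ep(Du^\ep,m^\ep,t,x)=0, & m^\ep(0)=m_0^\ep .
\end{cases}
\end{equation}
Here $\nu\ge0$, and the coefficients are adapted to a filtration that represents what the players know. The value function $u^\ep$ and the density $m^\ep$ must be adapted too, which is the reason for the unknown martingale $M^\ep$.

The system is of mfg-type if $B^\ep=mD_pH^\ep$. This relation can be lost in the limit \cite{CDM,LS1}. We therefore work with the extended systems of Lions and Souganidis \cite{LS2}, in which one only asks that $(p,m)\mapsto(B^\ep,-H^\ep)$ be monotone.

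We study two kinds of coefficients. The first is
\begin{equation}\label{model1}
(H^\ep,B^\ep)(p,m,t,x)=(H,B)\big(p,m,\tau_{(t,x)/\ep}\,\omega\big),
\end{equation}
where $\tau$ is an ergodic group of space-time shifts. The players know the past of the environment, but not necessarily its future, so the environment is itself a common noise.

The second describes players in a static medium who are all displaced by the same Brownian motion $\sqrt{2\sigma_\ep}\,W$. In the frame that moves with the noise, as in \cite{CDLL}, this gives
\begin{equation}\label{model2}
(H^\ep,B^\ep)(p,m,t,x)=(H,B)\big(p,m,\tau_{(x+\sqrt{2\sigma_\ep}W_t)/\ep}\,\omega\big),\qquad g^\ep=g(\cdot+\sqrt{2\sigma_\ep}W_T).
\end{equation}
If $\sigma_\ep=\sigma\ep$, so that the common and idiosyncratic noises have the same order, \eqref{model2} is a special case of \eqref{model1}. In both formulae $x$ is taken in $[0,1)^d$. This convention has no effect if the medium is periodic and $1/\ep$ is an integer.

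For local couplings, Lions and Souganidis \cite{LS1} proved homogenization in periodic media without common noise, provided that the limit system has a smooth solution and the data are well prepared. Among the next steps they listed general data, the well-posedness of the limit, random media and common noise. We treat these questions together, and we quantify the convergence. Here are informal versions of the results. The precise ones are Theorems \ref{thm:micro}, \ref{thm:macro} and \ref{thm:rate}.

\begin{theorem}\label{intro1}
Let the coefficients be as in \eqref{model1}, with $(H,B)$ strictly monotone and of power growth. There is a deterministic pair $(\ol H,\ol B)$ in the same class such that
\begin{equation}\label{limit}
\begin{cases}
-\partial_t\ol u+\ol H(D\ol u,\ol m)=0, & \ol u(T)=g,\\[1mm]
\partial_t\ol m-\dv\ol B(D\ol u,\ol m)=0, & \ol m(0)=m_0,
\end{cases}
\end{equation}
is well-posed. As $\ep\to0$, in probability, $m^\ep\to\ol m$ weakly and $u^\ep\to\ol u$ strongly on $\{\ol m>0\}$.
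\end{theorem}

\begin{theorem}\label{intro2}
Let the coefficients be as in \eqref{model2}, with $\sigma_\ep=\sigma>0$. Then the limit is the first-order stochastic system with coefficients $(\E H,\E B)$, and $m^\ep$ converges strongly. If \eqref{mfg} is of mfg-type, so is the limit.
\end{theorem}

\begin{theorem}\label{intro3}
In Theorem \ref{intro1}, suppose that the environment is a local function of independent variables, which are known in advance or revealed at discrete times. Suppose also that the monotonicity is quantitative, that the randomness is of lower order for large $(p,m)$, and that $m_0$ has some fractional regularity. Then, for some $\alpha>0$,
\[
\E\sup_{0\le t\le T}\mathbf d_1\big(m^\ep(t),\ol m(t)\big)\le C\ep^\alpha .
\]
\end{theorem}

The dimension and the growth exponents are arbitrary, and the density may vanish. All three results apply, for example, to $B=mD_pH$ with
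\begin{equation}\label{example}
H(p,m,\omega)=\tfrac12c(m)|p|^2+b(\omega)\cdot p-V(\omega)-m^{q-1},\qquad q>1,
\end{equation}
where $b$ and $V$ are a bounded random drift and potential, and $c$ is a congestion factor such as $1+(1+m)^{-1}$. This game is not potential unless $c$ is constant.

The proofs of the first two theorems rest on a duality between subsolutions of the first equation of \eqref{mfg} and solutions of the second. We define the cell problem through this duality, which is compatible with any filtration. To localize it we need $u^\ep$ in the space dual to that of the flux. With common noise the energy bound holds only in expectation, and we obtain the missing integrability from a conditional estimate.

The proof of the rate uses neither correctors nor regularity of $(\ol u,\ol m)$. We compare the solutions at scales $\ep$ and $\ep/2$ on small boxes. On each box we couple the two environments so that they agree at almost all sites, while the coarse profiles of the two solutions are almost uncorrelated. The first property preserves monotonicity. The second lets us replace the solutions by their means in the cross terms, which then cancel when the boxes are summed.

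\subsection*{Background}
Mean-field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}. Weak solutions for degenerate potential systems with local coupling were studied by Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT}. Our notion of solution is modeled on theirs, and we also take from that theory the use of powers and maxima of subsolutions. For deterministic first-order systems with non-separated Hamiltonians, see Mu\~noz \cite{Mu} for classical solutions, and Gomes and \"U\c{c}er \cite{GU} for weak solutions built from variational inequalities. Systems with common noise and nonlocal coupling are treated in \cite{CDLL,CS,CSS}.

Besides \cite{LS1}, the closest work is that of Cesaroni, Dirr and Marchi \cite{CDM}, who proved periodic homogenization for quadratic Hamiltonians with affine and constant data. They also found formally that an idiosyncratic noise of order one averages the coefficients, as the common noise does in Theorem \ref{intro2}. A stationary periodic problem is studied in \cite{FGY}, and rates for periodic first-order mean-field control are proved in \cite{DEHZ}. We know of no earlier homogenization result for an mfg-system with common noise, and of no earlier error estimate for an mfg-system in a random environment.

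For a single Hamilton-Jacobi equation in a random medium, duality with invariant densities was used in \cite{KRV}, and rates were obtained in \cite{ACS}. Algebraic rates for uniformly elliptic nonlinear equations in divergence form go back to \cite{AS,AM}, where dyadic scales are compared through subadditive quantities. We use the unfolding of \cite{NV}, which is a form of the two-scale convergence in the mean of \cite{BMW}, and Marton's transportation inequality \cite{Ma}.

\subsection*{Future work}
The exponent $\alpha$ is far from optimal, and we prove no rate for $u^\ep$. Theorem \ref{intro3} does not cover a Brownian common noise or randomness at leading order. Our growth conditions exclude congestion factors that tend to zero as $m\to\infty$.

\subsection*{Organization of the paper}
Section 2 contains the assumptions and the notion of solution, and section 3 the well-posedness and the estimates. The cell problem is solved in section 4. The three theorems are proved in sections 5, 6 and 7.

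\subsection*{Notation}
We write $z=(t,x)$. Unless a domain is shown, $\int$ is over $\T^d$ and $\iint$ is over $Q$. Lebesgue norms are taken in all the variables, including $\omega$, and $k'$ is the exponent conjugate to $k$. A superscript $\delta$, $\eta$, $\rho$ or $h$ denotes convolution in $x$ with an even mollifier at that scale. We set
\[
\D_\kappa\phi=(-\partial_t\phi-\kappa\Delta\phi,\,D\phi),\qquad \|Y\|_*=\sup\Big\{\iint\vartheta\cdot Y:\ |\vartheta|\le1,\ \operatorname{Lip}\vartheta\le1\Big\},
\]
and $\mathbf d_1$ is the $1$-Wasserstein distance. The positive constants $C$ and $\alpha$ may change from line to line. They depend only on the constants in the assumptions. We always take $\ep\le1$ and $\ep\nu\le1/2$.

\section{The assumptions}

Fix $q,r\in(1,\infty)$ and put $\gamma=rq'$. For $Y=(m,w)\in\R^{1+d}$ with $m>0$, let
\[
\Lambda(Y)=m^{1-r'}|w|^{r'},\qquad\Phi(Y)=m^q+\Lambda(Y).
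\]
Both are extended by $0$ at the origin and by $+\infty$ elsewhere. They are convex and lower semicontinuous, and
\begin{equation}\label{flux}
|w|=m^{1/r}\Lambda(Y)^{1/r'},\qquad|Y|^{\gamma'}\le C(1+\Phi(Y))\qquad\text{if }\Phi(Y)<\infty.
\end{equation}

Let $H$ and $B$ be continuous on $\R^d\times(0,\infty)$, and set $e=p\cdot B-mH$. We call $(H,B)$ \emph{admissible}, with constant $K\ge1$, if
\begin{equation}\label{growth}
H\ge K^{-1}|p|^r-K(1+m^{q-1}),\qquad e\ge K^{-1}\Phi(m,B)-Km,
\end{equation}
and, at any two points $(p_1,m_1)$ and $(p_2,m_2)$,
\begin{equation}\label{mono}
\begin{gathered}
(p_1-p_2)\cdot(B_1-B_2)-(m_1-m_2)(H_1-H_2)\ge0,\\
\text{with equality only if }(m_1,B_1,e_1)=(m_2,B_2,e_2).
\end{gathered}
\end{equation}
The classical example is $H=H_0(p)-F(m)$ and $B=mDH_0$. Here $H_0$ is $C^1$, strictly convex and of growth $|p|^r$, and $F$ is continuous on $[0,\infty)$, strictly increasing and of growth $m^{q-1}$.

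By \eqref{growth} and Young's inequality,
\[
H\le C(1+|p|^r)-K^{-1}m^{q-1},\qquad H(0,m)\le K,\qquad|B|\le Cm(1+|p|^r+m^{q-1})^{1/r'} .
\]
By \eqref{mono}, $H$ is strictly decreasing in $m$. We set $H(p,0)=H(p,0^+)$ and $B(p,0)=0$.

It is convenient to eliminate $m$. For $X=(a,p)\in\R^{1+d}$, let $m$ solve $a+H(p,m)=0$ if $a+H(p,0)>0$, and let $m=0$ otherwise. Put $A(X)=(m,B(p,m))$. The map $A$ is continuous and, with $Y=A(X)$ and $Y_i=A(X_i)$,
\begin{gather}
a+K^{-1}|p|^r\le K(1+m^{q-1}),\qquad X\cdot Y\ge K^{-1}\Phi(Y)-Km,\label{A1}\\
(X_1-X_2)\cdot(Y_1-Y_2)\ge0,\ \text{ with equality only if }Y_1=Y_2\text{ and }X_1\cdot Y_1=X_2\cdot Y_2.\label{A2}
\end{gather}
If $m_1>0=m_2$, the inequality in \eqref{A2} follows by letting $m_2\to0$ in \eqref{mono}. It is then strict, since otherwise $A$ would take only the two values $Y_1$ and $0$ on the segment $[X_1,X_2]$.

Conversely, let $A$ be continuous and satisfy \eqref{A1} and \eqref{A2}. For fixed $p$, the function $a\mapsto m$ vanishes near $-\infty$, tends to $+\infty$, and is strictly increasing where it is positive. Its inverse defines $-H(p,\cdot)$, and so $A$ comes from a unique admissible pair. We call such maps admissible too.

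\subsection*{The environment}
Let $(\tau_z)_{z\in\R^{1+d}}$ be a measurable, measure preserving and ergodic action on a standard probability space $(\Omega,\F,\Pb)$. We are given a $\sigma$-algebra $\F_0\subset\F$, and we assume that
\begin{equation}\label{env}
\begin{cases}
\F_t:=\tau_{(t,x)}^{-1}\F_0\text{ does not depend on $x$ and is nondecreasing in $t$},\\[1mm]
A(\cdot,\omega)\text{ is $\F_0$-measurable and admissible with a constant $K$ independent of $\omega$}.
\end{cases}
\end{equation}
The filtration in \eqref{mfg}, \eqref{model1} is $(\F_{t/\ep})$. Static media, including periodic ones, correspond to $\tau_{(t,x)}=\tau_x$ and $\F_0=\F$.

To obtain \eqref{model2} with $\sigma_\ep=\sigma\ep$, add to a static medium an independent two-sided Brownian motion $W$, and set
\[
\tau_{(t,x)}(\omega,W)=\big(\tau_{x+\sqrt{2\sigma}W_t}\,\omega,\ W_{t+\cdot}-W_t\big),\qquad\F_0=\sigma\big(\omega,(W_s)_{s\le0}\big).
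\]
An invariant function does not depend on $\omega$, by spatial ergodicity, and is then constant, by the ergodicity of the increments. Brownian scaling turns \eqref{model1} into \eqref{model2}.

\subsection*{The notion of solution}
Fix a filtration $(\G_t)$ and a viscosity $\kappa\in[0,1/2]$, which stands for $\ep\nu$. Random fields are progressively measurable unless we say otherwise.

On a finite measure space, let $\Y$ be the set of fields $Y$ with $\Phi(Y)\in L^1$. Let $\X$ be the set of fields $X=(a,p)\in L^1$ such that $a+c|p|^r\le f$ for some $c>0$ and $0\le f\in L^{q'}$. For such fields
\begin{equation}\label{pair}
X\cdot Y\le fm+C_c\Lambda(Y),
\end{equation}
so the integral of $X\cdot Y$ is defined in $[-\infty,\infty)$.

A \emph{flow} is a field $Y\in\Y$ that solves $\partial_tm-\kappa\Delta m-\dv w=0$ almost surely, in the sense of distributions. On the torus, $m$ has a weakly continuous measure-valued version with constant mass.

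Let $dt^*=dt+\delta_0+\delta_T$. A function $u\in L^{q'}(dt^*dx\,d\Pb)$ is a \emph{subsolution with field} $X=(a,Du)\in\X$ if, for $dt^*\otimes dt^*$-a.e. $s<t$,
\begin{equation}\label{sub}
u(s)\le\E\Big[u(t)+\int_s^t(\kappa\Delta u+a)\,\Big|\,\G_s\Big]\quad\text{in the sense of distributions on }\T^d .
\end{equation}
By averaging, \eqref{sub} holds for all $s<t$ in the set $I$ made of $0$, $T$ and the Lebesgue points of $t\mapsto u(t)\in L^{q'}$.

Let $A$ be a progressively measurable field of admissible maps with constant $K$. We assume that
\begin{equation}\label{data}
\begin{cases}
m_0\in L^q(\T^d\times\Omega)\text{ is a $\G_0$-measurable probability density},\\
g\text{ is $\G_T$-measurable and bounded in }C^2(\T^d).
\end{cases}
\end{equation}
A pair $(u,m)$ is a \emph{solution} if $u$ is a subsolution with some field $X$ and $u(T)=g$, the field $Y=(m,w)=A(X)$ is a flow with $m(0)=m_0$, and
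\begin{equation}\label{energy}
\E\iint X\cdot Y=\E\int u(0)m_0-\E\int g\,m(T).
\end{equation}
Thus $w=B(Du,m)$, and one may always take $a=-H(Du,m)$. The solution is \emph{normalized} if
\[
u\ge\psi(t):=-\|g\|_\infty-K(T-t).
\]
Since $H(0,m)\le K$, this is the bound that the maximum principle gives for classical solutions.

\subsection*{The assumptions for the rate}
These are used only in section 7.

Let $\zeta$ be uniform on $[0,1)^{1+d}$. Each point of $\zeta+\Z^{1+d}$ carries a mark, and so does each line through these points parallel to the time axis. The marks take values in a standard Borel space, and are independent of each other and of $\zeta$. The point marks share one law, and the line marks share another. The group acts by translating the configuration. We assume that
\begin{equation}\label{iid}
\begin{cases}
\F_0\text{ is generated by $\zeta$, the line marks, and the marks of the points with $t\le0$},\\[1mm]
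A(\cdot,\omega)\text{ depends only on $\zeta$ and on the marks within a distance $\ell$ of the origin}.
\end{cases}
\end{equation}
The line marks form a static medium, such as a random checkerboard or a Poisson cloud. The point marks are unpredictable shocks. Either family may be trivial.

For arbitrary $X_i$ and $\omega_i$, put $Y_i=A(X_i,\omega_i)$ and
\[
\sM=(X_1-X_2)\cdot(Y_1-Y_2),\qquad\sN=1+\Phi(Y_1)+\Phi(Y_2).
\]
We assume that, for some $\mu\in(0,1/\gamma]$,
\begin{equation}\label{quant}
\sM\ge-K\sN^{1-\mu},\qquad\text{and}\qquad|Y_1-Y_2|\le K\sM^\mu\sN^{1-\mu}\quad\text{if }\omega_1=\omega_2 .
\end{equation}
The second condition quantifies \eqref{A2}. The first says that the randomness is of lower order at infinity. It holds, for instance, whenever $(H,B)$ is deterministic outside a bounded set of $(p,m)$. Finally, the data are deterministic and
\begin{equation}\label{besov}
\|m_0(\cdot+y)-m_0\|_q\le K|y|^\mu .
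\end{equation}

Let us check the example \eqref{example}, with $r=2$. We assume that $c$ lies between two positive constants and that $0\le-mc'\le\theta c$ for some $\theta<2$. Then \eqref{growth} is clear, since $e=m(\frac12c|p|^2+V+m^{q-1})$. When $b=V=0$, the infinitesimal form of \eqref{mono} is
\[
mc|\dot p|^2+mc'\dot m\,p\cdot\dot p-\tfrac12c'|p|^2\dot m^2+(q-1)m^{q-2}\dot m^2\ge(1-\tfrac\theta2)mc|\dot p|^2+(q-1)m^{q-2}\dot m^2 .
\]
Integrating along a segment and restoring $b$ and $V$ gives, with $n=m_1+m_2$,
\[
\sM\ge C^{-1}\big(n|p_1-p_2|^2+n^{q-2}|m_1-m_2|^2\big)+(b_1-b_2)\cdot(m_2p_1-m_1p_2)+(V_1-V_2)(m_1-m_2).
\]
This proves \eqref{mono}. Since $|m_2p_1-m_1p_2|\le n|p_1-p_2|+C(|Y_1|+|Y_2|)$, it also proves the first part of \eqref{quant}. If $\omega_1=\omega_2$ and $m_1\ge m_2$, then $|m_1-m_2|\le C\sN(\sM/\sN)^{1/\max(q,2)}$ and
\[
|Y_1-Y_2|\le Cn|p_1-p_2|+C|m_1-m_2|(1+|p_1|)\le C\sN^{1/2}\big(\sM+|m_1-m_2|\big)^{1/2}.
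\]
This gives the second part of \eqref{quant} when $\sM\le\sN$. When $\sM\ge\sN$ it follows from \eqref{flux}.

\section{Well-posedness and estimates}

In this section the filtration and $\kappa\in[0,1/2]$ are arbitrary, and the estimates depend on neither.

We twice sum inequalities over partitions of a time interval. These are obtained by translating uniform grids at random. Given finitely many Bochner integrable functions of time, the step functions built on the interior points then converge to them, along a subsequence, in the corresponding Lebesgue norms. The interior points can be taken in any set of full measure.

\begin{lemma}\label{lem:chain}
Let $u_1,u_2$ be subsolutions with fields $X_1,X_2$. Let $\beta\in C^1(\R^2)$ be convex, with bounded nonnegative partial derivatives. Then $\beta(u_1,u_2)$ is a subsolution with field $\sum_i\partial_i\beta(u_1,u_2)X_i$. Moreover, $\max(u_1,u_2)$ is a subsolution with field $\one_{u_1>u_2}X_1+\one_{u_1\le u_2}X_2$.
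\end{lemma}

\begin{proof}
By approximation we may take $\beta$ smooth. Let $v=(u_1^\delta,u_2^\delta)$ and $b=\kappa\Delta v+(a_1^\delta,a_2^\delta)$. Convexity and \eqref{sub} give
\[
\beta(v(s))-\E[\beta(v(t))\,|\,\G_s]\le D\beta(v(s))\cdot\big(v(s)-\E[v(t)\,|\,\G_s]\big)\le\E\Big[\int_s^tD\beta(v(s))\cdot b\,\Big|\,\G_s\Big].
\]
We sum over partitions, use $D\beta(v)\cdot\Delta v\le\Delta(\beta(v))$, and let $\delta\to0$. For the maximum we use $u_2+\beta_n(u_1-u_2)$ with $\beta_n'\uparrow\one_{(0,\infty)}$.
\end{proof}

The next lemma is the duality between subsolutions and flows.

\begin{lemma}\label{lem:cross}
Let $u$ be a subsolution with field $X$, and let $c$ and $f$ be as in the definition of $\X$.

{\rm(i)} Let $s<t$ be in $I$, and let $Y$ be a flow on $[s,t]$ of mass at most one, with $m(s)\in L^q$. If $m(t)\in L^q$, or if $u(t)$ is bounded and continuous in $x$, then
\[
\int u(s)m(s)\le\E\Big[\int u(t)m(t)+\int_s^t\!\!\int X\cdot Y\,\Big|\,\G_s\Big].
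\]

{\rm(ii)} Let $u\in L^\gamma$. If $Y\in\Y$ has compact support in time and $S=\partial_tm-\kappa\Delta m-\dv w$ is in $L^{\gamma'}$, then $\E\iint uS\le\E\iint X\cdot Y$.

{\rm(iii)} Let $u\in L^\gamma$, and let $Y$ be a flow in an open set $O\subset Q$. If $0\le\varphi\in C^2_c(O)$ satisfies $\|\varphi\|_{C^2}\le N$ and $|D\varphi|^{r'}\le N\varphi^{r'-1}$, then
\[
-\E\iint u\,\D_0\varphi\cdot Y\le\E\iint\varphi X\cdot Y+C_cN\kappa\,\E\iint_O\big(1+|u|^\gamma+f^{q'}+\Phi(Y)\big).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{product}
\E\int u(s)m^\delta(s)-\E\int u(t)m^\delta(t)+\E\int_s^t\!\!\int uS^\delta\le\E\int_s^t\!\!\int X\cdot Y^\delta
\end{equation}
in two cases: in the setting of (ii), with $(s,t)=(0,T)$, and when the mass is bounded and $S^\delta\in L^q$.

Let $a_n=\max(a,-n)\in L^{q'}$. Test \eqref{sub} on an interval $[t_i,t_{i+1}]$ of a partition with $m^\delta(t_i)$. This bounds $\E\int(um^\delta)(t_i)-\E\int(um^\delta)(t_{i+1})$ by
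\[
\E\int_{t_i}^{t_{i+1}}\!\!\int\Big[\kappa u\Delta m^\delta(t_i)+a_nm^\delta(t_i)-u(t_{i+1})\big(\kappa\Delta m^\delta+\dv w^\delta+S^\delta\big)\Big].
\]
We sum and refine the partition. In the first case the term with $w^\delta$ converges because $u\in L^\gamma$ and $\dv w^\delta\in L^{\gamma'}$. In the second it converges because $Du\in L^r$ and, by \eqref{flux}, $w^\delta\in L^{r'}$. In that case $m^\delta$ is also bounded and continuous in time, so the first and last intervals are negligible. Letting $n\to\infty$ gives \eqref{product}.

By \eqref{pair} and Jensen's inequality, $X\cdot Y^\delta\le fm^\delta+C_c\Lambda(Y)^\delta$, and the right side converges in $L^1$. So Fatou's lemma applies as $\delta\to0$. This proves (ii). It also proves (i), after multiplying $Y$ by the indicator of an event in $\G_s$.

For (iii), apply (ii) to
\[
(\varphi m,\ \varphi w-2\kappa mD\varphi)=(1-\kappa)\varphi Y+\kappa(\varphi m,\ \varphi w-2mD\varphi),
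\]
whose source is $S=-\D_0\varphi\cdot Y+\kappa m\Delta\varphi$. By \eqref{pair}, the product of $X$ with the last vector is at most $C_cN(fm+\Lambda(Y)+m)$. We divide by $1-\kappa$ and use $|u||Y|\le C(1+|u|^\gamma+\Phi(Y))$.
\end{proof}

All our weak limits are identified with the following form of Minty's argument.

\begin{lemma}\label{lem:minty}
On a finite measure space $\Sigma$, let $A$ be a measurable field of admissible maps with constant $K$. Let $X_n$ be bounded in $L^1$, let $Y_n=A(X_n)$, and assume that $\int_\Sigma X_n\cdot Y_n$ is bounded above. Along a subsequence, there are $X\in\X$ and $Y\in\Y$ such that $p_n\rightharpoonup p$ in $L^r$, $Y_n\rightharpoonup Y$ in $L^{\gamma'}$, and
\begin{equation}\label{usc}
\limsup\int_\Sigma X_n\cdot Z\le\int_\Sigma X\cdot Z\qquad\text{for all }Z\in\Y .
\end{equation}
If, in addition, $\limsup\int_\Sigma X_n\cdot Y_n\le\int_\Sigma X\cdot Y$, then $Y=A(X)$, $Y_n\to Y$ in $L^{\gamma'}$, and $X_n\cdot Y_n\to X\cdot Y$ in $L^1$.
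\end{lemma}

\begin{proof}
By \eqref{A1}, $\Phi(Y_n)$ and $|p_n|^r$ are bounded in $L^1$. A subsequence of $X_n$ generates a Young measure $\pi$ \cite{Ba}. This means that $\int_\Sigma\int F\,d\pi\le\liminf\int_\Sigma F(X_n)$ for every Carath\'eodory integrand $F$ such that the negative parts of $F(X_n)$ are uniformly integrable.

Let $X$ be the barycenter of $\pi$, and let $Y=\int A\,d\pi$. The weak convergences follow, and $X\in\X$ and $Y\in\Y$ by \eqref{A1} and Jensen's inequality. By \eqref{A1} and \eqref{pair}, $(X_n\cdot Z)_+$ is uniformly integrable, which gives \eqref{usc}.

Since $X_n\cdot Y_n\ge-C$, the additional assumption yields
\[
\int_\Sigma\int(\xi-X)\cdot(A(\xi)-A(X))\,\pi(d\xi)=\int_\Sigma\Big(\int\xi\cdot A(\xi)\,\pi(d\xi)-X\cdot Y\Big)\le0 .
\]
By \eqref{A2}, $A(\xi)=A(X)=Y$ and $\xi\cdot A(\xi)=X\cdot Y$ for $\pi$-a.e. $\xi$. Hence $Y_n$ and $X_n\cdot Y_n$ converge in measure. Scheff\'e's lemma gives $X_n\cdot Y_n\to X\cdot Y$ in $L^1$. Then $|Y_n|^{\gamma'}$ is uniformly integrable, by \eqref{flux} and \eqref{A1}.
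\end{proof}

\begin{proposition}\label{prop:wp}
Assume \eqref{data}. There exists a normalized solution. Any two solutions have the same $Y$, the same $u$ on $\{m>0\}$, and the same $u(0)$ on $\{m_0>0\}$. Every normalized solution satisfies
\begin{gather}
\E\iint\big(\Phi(Y)+|X\cdot Y|+|a|+|Du|^r+|u|^\gamma\big)+\sup_{t\in I}\E\int|u(t)|^{q'}\le C,\label{bounds}\\
\|u-u^\delta\|_\gamma\le C\delta^{1/q'},\qquad\|u(\cdot+y)-u\|_{\max(r,q')}\le C|y|^\alpha\quad\text{for }y\in\R^{1+d}.\label{transl}
\end{gather}
The last norm is over the set where both terms are defined.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds for subsolutions.} Let $u\ge\psi$ be a subsolution with field $X$ and $u(T)=g$, and let $(m,w)=A(X)\in\Y$. Put $f=K(1+m^{q-1})$ and
\[
v=u+1+\|\psi\|_\infty\ge1,\qquad v_n=\min(v,n),\qquad\V(t)=1+\E\Big[\int_t^T\!\!\int m^q\,\Big|\,\G_t\Big].
\]
For $k>1$, apply Lemma \ref{lem:chain} with $\beta'(v)=v_n^{k-1}$, integrate in $x$, and use \eqref{A1}. For $t\in I$ we get
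\begin{equation}\label{power}
\frac1k\int v_n^k(t)+\frac1K\E\Big[\int_t^T\!\!\int v_n^{k-1}|Du|^r\,\Big|\,\G_t\Big]\le C+\E\Big[\int_t^T\!\!\int fv_n^{k-1}\,\Big|\,\G_t\Big].
\end{equation}
Take $k=q'$. Young's inequality and Gronwall's lemma, applied to $s\mapsto\E[\int v_n^{q'}(s)\,|\,\G_t]$, give the first bound in
\begin{equation}\label{first}
\int v^{q'}(t)\le C\V(t),\qquad\E\iint(|a|+|Du|^r)\le C\,\E\V(0).
\end{equation}
The second follows from \eqref{A1} and $\E\iint a\ge\E\int(u(0)-g)\ge-C$.

\emph{Step 2: existence.} Let $\mathcal K_n$ be the set of subsolutions $(u,X)$ with $u(T)=g$ and $|u|,|X|\le n$. It is a closed, bounded and convex subset of a product of $L^{q'}$ spaces, and it is not empty for large $n$. A continuous monotone operator on such a subset of a reflexive space has a solution of the associated variational inequality \cite[Chapter III]{KS}. So there is $(u_n,X_n)\in\mathcal K_n$ such that, with $Y_n=A(X_n)$,
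\begin{equation}\label{VI}
\E\iint(X_n-X)\cdot Y_n\le\E\int(u_n(0)-u(0))m_0\qquad\text{for all }(u,X)\in\mathcal K_n .
\end{equation}

The function $\psi$ is a subsolution with field $(-K,0)$, and $A(-K,0)=0$. For $u=\max(u_n,\psi)$, the left side of \eqref{VI} is nonnegative by \eqref{A2}, and the right side is nonpositive. So both vanish, and $Y_n=0$ on $\{u_n\le\psi\}$. Hence $\max(u_n,\psi)$ also solves \eqref{VI}, and we may assume that $u_n\ge\psi$.

Let $\phi$ be a random function, not necessarily adapted, with $\phi(T)=g$ and with $\phi$, $\partial_t\phi$ and $D^2\phi$ bounded. Then $\E[\phi(t)\,|\,\G_t]$ is a subsolution with field $\E[\D_\kappa\phi(t)\,|\,\G_t]$. Therefore, for large $n$,
\begin{equation}\label{VI2}
\E\iint X_n\cdot Y_n-\E\int u_n(0)m_0\le\E\iint\D_\kappa\phi\cdot Y_n-\E\int\phi(0)m_0 .
\end{equation}
With $\phi=g$, \eqref{A1} and \eqref{first} give $\E\iint\Phi(Y_n)\le C(1+\|Y_n\|_1+\|m_n\|_q^{q-1})$. So $\Phi(Y_n)$, $X_n\cdot Y_n$ and $X_n$ are bounded in $L^1$, and $u_n$ is bounded in $L^{q'}(dt^*dx\,d\Pb)$.

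Let $X$ and $Y$ be given by Lemma \ref{lem:minty}, and let $u$ be a weak limit of $u_n$. By \eqref{usc} with bounded $Z=(\vartheta,0)$, $\vartheta\ge0$, the function $u$ is a subsolution with field $X$. The limit of the right side of \eqref{VI2} is affine in $\phi$ and bounded below, hence constant. This says that $Y$ is a flow starting from $m_0$, and the constant is $-\E\int g\,m(T)$. With Lemma \ref{lem:cross}(i) we obtain
\[
\limsup\E\iint X_n\cdot Y_n\le\E\int u(0)m_0-\E\int g\,m(T)\le\E\iint X\cdot Y .
\]
Lemma \ref{lem:minty} now gives $Y=A(X)$ and \eqref{energy}.

\emph{Step 3: uniqueness.} For any solution, $\int u(t)m(t)+\int_0^t\int X\cdot Y$ is a submartingale by Lemma \ref{lem:cross}(i). Its mean is constant by \eqref{energy}. Hence, for $t=0$ and for a.e. $t$,
\begin{equation}\label{mart}
\int u(t)m(t)=\E\Big[\int g\,m(T)+\int_t^T\!\!\int X\cdot Y\,\Big|\,\G_t\Big].
\end{equation}
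For two solutions, \eqref{energy} and Lemma \ref{lem:cross}(i) give $\E\iint(X_1-X_2)\cdot(Y_1-Y_2)\le0$. So $Y_1=Y_2=Y$ and $X_1\cdot Y=X_2\cdot Y$. Apply Lemma \ref{lem:cross}(i) to $\max(u_1,u_2)$ and compare with \eqref{mart}. This yields $\E\int\max(u_1,u_2)(t)m(t)\le\E\int u_i(t)m(t)$ for $i=1,2$, which proves uniqueness.

\emph{Step 4: the bound in $L^\gamma$.} For a normalized solution, the other bounds in \eqref{bounds} follow from \eqref{energy}, \eqref{A1} and \eqref{first}. We claim that, for a.e. $t$,
\begin{equation}\label{cond}
\V(t)^r\le C\int m^q(t).
\end{equation}
By \eqref{mart} and \eqref{A1}, $\V(t)\le C+C\int u(t)m(t)$. We estimate this integral with a flow that spreads $m(t)$ uniformly in the time $s_0=(\int m^q(t))^{-1/r'}\le1$. For $s\ge t$ let
\[
\wh m(s,x)=\int_{[0,1]^d}\big(e^{\kappa(s-t)\Delta}m(t)\big)\Big(x-\min\Big(\frac{s-t}{s_0},1\Big)y\Big)dy .
\]
This is the density of a flow $\wh Y$ with $|\wh w|\le\sqrt d\,\wh m/s_0$, and $\wh Y=(1,0)$ for $s>t+s_0$. Therefore
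\[
\int_t^T\!\!\int\Phi(\wh Y)\le T+s_0\int m^q(t)+Cs_0^{1-r'}\le C\Big(\int m^q(t)\Big)^{1/r}.
\]
Lemma \ref{lem:cross}(i), \eqref{pair} and Young's inequality give $\int u(t)m(t)\le\theta\V(t)+C_\theta(\int m^q(t))^{1/r}$ for every $\theta>0$. This proves \eqref{cond}.

By \eqref{first} and \eqref{cond}, $\E\int_0^T(\int v^{q'})^rdt\le C$. Now use Poincar\'e's inequality for $v_n^{q'}$, and \eqref{power} with $k-1=r(q'-1)=\gamma/q$. We find
\[
\E\iint v_n^\gamma\le C+C\,\E\iint|D(v_n^{q'})|^r\le C+C\Big(\E\iint v_n^\gamma\Big)^{1/q}.
\]
Thus $v$ is bounded in $L^\gamma$ and $D(v^{q'})$ is bounded in $L^r$.

\emph{Step 5: translations.} The first bound in \eqref{transl} follows from $|v(x)-v(y)|^\gamma\le|v^{q'}(x)-v^{q'}(y)|^r$. The same inequality controls translations in space.

For translations in time, let $v_-=v^\delta(t)$, $v_+=v^\delta(t+s)$ and $R=|v_+-v_-|/(v_++v_-)\le1$. The function $\beta(v)=v-\log v$ satisfies $0\le\beta'\le1$ on $[1,\infty)$, and
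\[
\tfrac12R^2\le\beta(v_+)-\beta(v_-)-\beta'(v_-)(v_+-v_-).
\]
Integrate over $(0,T-s)\times\T^d\times\Omega$. The first two terms contribute at most $Cs$, by \eqref{bounds}. By \eqref{sub}, the last contributes at most $s\|\kappa\Delta u^\delta+a^\delta\|_1\le Cs/\delta$. Since $\max(r,q')<\gamma$, H\"older's inequality gives $\|v_+-v_-\|_{\max(r,q')}\le C(s/\delta)^\alpha$. We take $\delta=\sqrt s$.
\end{proof}

\section{The mfg-cell problem and the averaged system}

Assume \eqref{env}. In this section $\X$ and $\Y$ refer to $(\Omega,\F_0,\Pb)$, which is how the information of the players enters.

Let $\Sc$ be the set of $Z\in\Y$ such that $z\mapsto Z(\tau_z\omega)$ is locally a flow with viscosity $\nu$. Let $\mathcal T$ be the span of the random variables $\phi=\int_{\R^{1+d}}\rho(z)\,\vartheta\circ\tau_z\,dz$, with $\rho\in C_c^\infty$ and $\vartheta\in L^\infty(\Omega,\F)$. These can be differentiated along the group. By stationarity, a field $Z\in\Y$ belongs to $\Sc$ if and only if
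\begin{equation}\label{statflow}
\E[Z\cdot\D_\nu\phi]=0\qquad\text{for all }\phi\in\mathcal T,
\end{equation}
and countably many $\phi$ suffice.

A \emph{corrector} for $\xi\in\R^{1+d}$ is a pair $(X,Y)\in\X\times\Sc$ such that
\begin{equation}\label{cell}
Y=A(X),\qquad\E[X\cdot Y]=\xi\cdot\E Y,\qquad\E[X\cdot Z]\ge\xi\cdot\E Z\quad\text{for all }Z\in\Sc .
\end{equation}

\begin{theorem}\label{thm:cell}
For every $\xi$ there is a corrector, and its component $Y=Y_\xi$ is unique. The map $\ol A(\xi)=\E Y_\xi$ is admissible, with a constant that depends only on $K$, $q$ and $r$.
\end{theorem}

We let $(\ol H,\ol B)$ be the pair associated with $\ol A$. By Proposition \ref{prop:wp}, with $\kappa=0$ and the trivial filtration, the system \eqref{limit} is well-posed. If the periodic cell problem of \cite{LS1} has a smooth solution, with corrector $v$ and ergodic constant $\lambda$, then $X=\xi+\D_\nu v$ satisfies \eqref{cell} for $\xi=(-\lambda,p)$. In that case we recover the effective coefficients of \cite{LS1}.

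\begin{proof}
Let $\mathcal K_n$ be the closure in $L^2$ of the set of fields $X=\xi+\E[\D_\nu\phi\,|\,\F_0]$ with $\phi\in\mathcal T$ and $|X|\le n$. Its elements satisfy $\E X=\xi$, and $\E[X\cdot Z]=\xi\cdot\E Z$ for all $Z\in\Sc$. As in \eqref{VI}, there is $X_n\in\mathcal K_n$ such that $Y_n=A(X_n)$ satisfies
\[
\E[X_n\cdot Y_n]\le\E[(\xi+\D_\nu\phi)\cdot Y_n]\qquad\text{for each $\phi\in\mathcal T$ and all large $n$}.
\]
Taking $\phi=0$ and using \eqref{A1}, we see that Lemma \ref{lem:minty} applies. The limit of the right side is bounded below in $\phi$, so $Y\in\Sc$. The last condition in \eqref{cell} follows from \eqref{usc}. In particular, $\limsup\E[X_n\cdot Y_n]\le\xi\cdot\E Y\le\E[X\cdot Y]$, and Lemma \ref{lem:minty} shows that $(X,Y)$ is a corrector.

For correctors associated with $\xi_1$ and $\xi_2$, \eqref{cell} gives
\begin{equation}\label{effmono}
(\xi_1-\xi_2)\cdot(\E Y_1-\E Y_2)\ge\E[(X_1-X_2)\cdot(Y_1-Y_2)]\ge0 .
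\end{equation}
This proves the uniqueness of $Y_\xi$, and \eqref{A2} for $\ol A$, including the case of equality.

Write $\xi=(\ol a,\ol p)$, $\ol A(\xi)=(\ol m,\ol w)$ and $E=\E\Phi(Y_\xi)$. The constant flows $Z=(1,b)$ show that $\E p=\ol p$ and $\E a\ge\ol a$. Hence, by \eqref{A1} and \eqref{flux},
\[
\ol a+K^{-1}|\ol p|^r\le K(1+E^{1/q'}),\qquad K^{-1}E-K\ol m\le\xi\cdot\ol A(\xi)\le\ol a\,\ol m+|\ol p|\,\ol m^{1/r}E^{1/r'} .
\]
Since $E\ge\Phi(\ol A(\xi))$, the second part of \eqref{A1} holds. The two inequalities also give $E\le C\ol m(1+\ol m^{q-1}+|\ol p|^r)$. Thus $E^{1/q'}\le\theta(1+|\ol p|^r)+C_\theta\ol m^{q-1}$ for every $\theta>0$, and the first part of \eqref{A1} follows.

Finally, let $\xi_n\to\xi$. By the bounds above, Lemma \ref{lem:minty} applies to the corresponding correctors. As in the first paragraph, the limit is a corrector for $\xi$. So $\ol A$ is continuous.
\end{proof}

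\section{Homogenization for mfg-systems with microscopic common noise}

\begin{theorem}\label{thm:micro}
Assume \eqref{env}. Let $(m_0^\ep,g^\ep)$ satisfy \eqref{data} uniformly in $\ep$, and suppose that $m_0^\ep\to m_0$ in $L^q$ and $\E\|g^\ep-g\|_{L^\infty(\T^d)}\to0$, where $m_0$ and $g\in C^2(\T^d)$ are deterministic. Let $(u^\ep,m^\ep)$ be a normalized solution of \eqref{mfg}, \eqref{model1}, with flow $Y^\ep$. Let $(\ol u,\ol m)$ be a solution of \eqref{limit}, with field $\ol X$ and flow $\ol Y$. Then, as $\ep\to0$,
\begin{gather}
\E\iint\big|Y^\ep(z,\omega)-Y_{\ol X(z)}(\tau_{z/\ep}\omega)\big|^{\gamma'}dz\to0,\label{conv1}\\
\E\|Y^\ep-\ol Y\|_*+\E\sup_{0\le t\le T}\mathbf d_1(m^\ep(t),\ol m(t))\to0,\label{conv2}\\
\E\iint|u^\ep-\ol u|\,\ol m+\E\int|u^\ep(0)-\ol u(0)|\,m_0\to0.\label{conv3}
\end{gather}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:wp} and \eqref{effmono}, the conclusions do not depend on the choice of the solution of \eqref{limit}. So we may argue along subsequences.

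\emph{Step 1: compactness.} For an adapted field $F^\ep$, define its unfolding by $\wt F^\ep(z,\omega)=F^\ep(z,\tau_{-z/\ep}\omega)$. It is $\F_0$-measurable and has the same integrals. Moreover $\wt Y^\ep=A(\wt X^\ep,\omega)$, with a map that no longer depends on $\ep$.

The difference $\wt F^\ep(z,\tau_y\omega)-\wt F^\ep(z-\ep y,\omega)$ has the same $L^1$ norm as $F^\ep(z)-F^\ep(z-\ep y)$. Ergodicity therefore gives the following fact:
\begin{equation}\label{erg}
\begin{gathered}
\text{if $F^\ep$ is equicontinuous in $L^1$ under translations,}\\
\text{then the weak limits of $\wt F^\ep$ do not depend on $\omega$.}
\end{gathered}
\end{equation}

By \eqref{bounds}, Lemma \ref{lem:minty} applies to $\wt X^\ep$ on $Q\times(\Omega,\F_0)$ and gives limits $X$ and $Y$. By \eqref{transl} and \eqref{erg}, $\wt u^\ep$ converges weakly in $L^\gamma$ to a deterministic $\ol u$. Let $\ol u(0)$ be the weak limit of $\E u^\ep(0)$, and put $\ol u(T)=g$ and $\ol Y=\E Y$.

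We take expectations in the equations and pass to the limit, using \eqref{usc}. With zero viscosity, $\ol Y$ is a flow starting from $m_0$, and $\ol u$ is a subsolution with field $\E X$. By \eqref{energy},
\begin{equation}\label{enlim}
\E\iint\wt X^\ep\cdot\wt Y^\ep\to\int\ol u(0)m_0-\int g\,\ol m(T).
\end{equation}

\emph{Step 2: the cell problem.} Let $O=(0,T)\times(0,1)^d$. Test the second equation of \eqref{mfg} with $\ep\varphi(z)\phi(\tau_{z/\ep}\omega)$, where $\varphi\in C_c^\infty(O)$ and $\phi\in\mathcal T$. In the limit, $\E\iint\varphi Y\cdot\D_\nu\phi=0$. By \eqref{statflow}, $Y(z)\in\Sc$ for a.e. $z$.

Since $-\partial_t\ol u\le\E a$, the distribution $-\partial_t\ol u$ is a measure with nonpositive singular part. Let $\ol a$ be the density of its absolutely continuous part, and set $\ol X=(\ol a,D\ol u)$. We have $\ol a\le\E a$ and $\iint\ol a\ge-C$, so $\ol X\in\X$. The function $\ol u$ is still a subsolution with field $\ol X$. At the endpoints, this follows by using the field $\E X$ on a first or last interval whose length tends to zero.

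If $Z\in\Sc$, then $Z(\tau_{z/\ep}\omega)$ is an adapted flow in $O$ with viscosity $\ep\nu$. Lemma \ref{lem:cross}(iii) and \eqref{usc} give
\[
-\iint\ol u\,\D_0\varphi\cdot\E Z\le\iint\varphi\,\E[X\cdot Z]
\]
for the cutoffs allowed in that lemma. Any $0\le\varphi\in C_c^\infty(O)$ becomes such a cutoff after adding a small multiple of a high power of a larger bump function. Hence
\begin{equation}\label{pointwise}
\ol X(z)\cdot\E Z\le\E[X(z)\cdot Z]\qquad\text{for a.e. }z .
\end{equation}
The null set can be chosen independently of $Z$. Indeed, $\Sc$ is separable for the distance $\E[|Z_1-Z_2|+|\Phi(Z_1)-\Phi(Z_2)|]$, and the right side of \eqref{pointwise} is upper semicontinuous for this distance, by \eqref{pair} and Fatou's lemma. In particular, we may take $Z=Y(z)$.

\emph{Step 3: the limit.} By \eqref{enlim}, Lemma \ref{lem:cross}(i) and \eqref{pointwise},
\begin{equation}\label{chain}
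\lim\E\iint\wt X^\ep\cdot\wt Y^\ep\le\iint\ol X\cdot\ol Y\le\E\iint X\cdot Y .
\end{equation}
Lemma \ref{lem:minty} gives $Y=A(X)$ and
\begin{equation}\label{strong}
\wt Y^\ep\to Y\ \text{ in }L^{\gamma'},\qquad\wt X^\ep\cdot\wt Y^\ep\to X\cdot Y\ \text{ in }L^1 .
\end{equation}
So equality holds throughout \eqref{chain}. It follows that $(X(z),Y(z))$ is a corrector for $\ol X(z)$ for a.e. $z$. Thus $\ol Y=\ol A(\ol X)$, the pair $(\ol u,\ol m)$ solves \eqref{limit}, and \eqref{conv1} holds.

Approximate $Y$ in $L^1$ by finite sums of products of a function of $z$ and a function of $\omega$. The mean ergodic theorem then gives $\E|\iint\vartheta\cdot(Y^\ep-\ol Y)|\to0$ for continuous $\vartheta$, and hence $\E\|Y^\ep-\ol Y\|_*\to0$.

A flow of mass one satisfies $\mathbf d_1(m(s),m(t))\le C|t-s|^{1/2}+|t-s|^{1/r}(\iint\Lambda(Y))^{1/r'}$. Averaging over time intervals of small length $\eta$ yields
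\begin{equation}\label{d1}
\E\sup_t\mathbf d_1(m^\ep(t),\ol m(t))\le C\eta^{-2}\,\E\|Y^\ep-\ol Y\|_*+C\eta^\alpha ,
\end{equation}
which completes the proof of \eqref{conv2}.

\emph{Step 4: the value function.} The filtration $(\ol\G_t)$ of the limit problem is trivial here. We keep it in the notation in order to use this step again in section 6.

Extend $\ol u$ by $g$ and $\ol X$ by $(0,Dg)$ for $t>T$, and let
\[
\phi(t)=\frac1\eta\E\Big[\int_t^{t+\eta}\ol u^\eta\,\Big|\,\ol\G_t\Big],\qquad X_\phi(t)=\Big(\frac1\eta\E\big[\ol u^\eta(t)-\ol u^\eta(t+\eta)\,\big|\,\ol\G_t\big],\ D\phi(t)\Big)\in L^\gamma .
\]
The function $\phi$ satisfies \eqref{sub} with equality, for $\kappa=0$ and the field $X_\phi$. We claim that, as $\eta\to0$,
\begin{equation}\label{approx}
\E\iint|(X_\phi-\ol X)\cdot\ol Y|+\E\int|\phi(0)-\ol u(0)|\,m_0\to0 .
\end{equation}
By \eqref{sub}, $X_\phi\cdot\ol Y\le X_\eta\cdot\ol Y$, where $X_\eta=\eta^{-1}\E[\int_t^{t+\eta}\ol X^\eta\,|\,\ol\G_t]$ converges to $\ol X$ in $L^1$. By Jensen's inequality and \eqref{pair}, $(X_\eta\cdot\ol Y)_+$ is uniformly integrable. So the positive part of $(X_\phi-\ol X)\cdot\ol Y$ tends to zero in $L^1$. By \eqref{sub} again, the negative part of $\phi(0)-\ol u(0)$ tends to zero in $L^{q'}$. Finally, Lemma \ref{lem:cross}(i) and \eqref{energy} give
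\[
\E\int(\phi(0)-\ol u(0))m_0\le\E\iint(X_\phi-\ol X)\cdot\ol Y+C\eta .
\]
These three facts prove \eqref{approx}.

Let $\beta$ be smooth and convex, with $\beta''$ bounded, $0\le\beta'\le1$ and $s_+\le\beta(s)\le s_++\eta$. With viscosity $\ep\nu$, the function $-\phi$ is a subsolution with field $-X_\phi+(\ep\nu\Delta\phi,0)$. Lemmas \ref{lem:chain} and \ref{lem:cross}(i) give, for $t=0$ and a.e. $t$,
\[
\E\int(u^\ep-\phi)_+(t)\,m^\ep(t)\le\E\int_t^T\!\!\int\beta'(u^\ep-\phi)\,(X^\ep-X_\phi)\cdot Y^\ep+C\eta+o_\ep(1).
\]
Unfold the integral on the right. By \eqref{strong}, and by \eqref{erg} applied to $\beta'(u^\ep-\phi)$, its upper limit is at most $\E\iint|(\ol X-X_\phi)\cdot\ol Y|$. For the same reasons, $\E\iint(u^\ep-\phi)_+(m^\ep-\ol m)\to0$.

Letting $\ep\to0$ and then $\eta\to0$, we obtain \eqref{conv3} with positive parts in place of absolute values. The integrals without absolute values tend to zero by weak convergence, so \eqref{conv3} follows.
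\end{proof}

\section{Homogenization for mfg-systems with a common noise of order one}

Let the medium be static and satisfy \eqref{env}, and let $W$ be an independent Brownian motion. The players know the medium and the past of $W$. We write $\langle\cdot\rangle$ for the average over the medium alone.

The pair $(\langle H\rangle,\langle B\rangle)$ is admissible, as one sees by averaging \eqref{growth} and \eqref{mono}. If $B=mD_pH$, then $\langle B\rangle=mD_p\langle H\rangle$.

\begin{theorem}\label{thm:macro}
Let $m_0$ and $g$ be deterministic and satisfy \eqref{data}. Let $(u^\ep,m^\ep)$ be a normalized solution of \eqref{mfg}, \eqref{model2}, with $\sigma_\ep=\sigma>0$ and $m_0^\ep=m_0$. Let $(\ol u,\ol m)$ be a solution, in the filtration of $W$, of
\[
\begin{cases}
d\ol u=\langle H\rangle(D\ol u,\ol m)\,dt+d\ol M, & \ol u(T)=g(\cdot+\sqrt{2\sigma}W_T),\\[1mm]
\partial_t\ol m-\dv\langle B\rangle(D\ol u,\ol m)=0, & \ol m(0)=m_0 .
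\end{cases}
\]
Then $\E\iint|m^\ep-\ol m|\to0$, and \eqref{conv3} holds.
\end{theorem}

\begin{proof}
We repeat Step 1 above, with the unfolding defined by $\tau_{-(x+\sqrt{2\sigma}W_t)/\ep}$ and with $W$ treated as a slow variable. Translations in space suffice for \eqref{erg}. We obtain limits $X=(a,p)$ and $Y=(m,w)$, a subsolution $\ol u$ with field $\ol X=\langle X\rangle$, and a flow $\ol Y=\langle Y\rangle$. The limit \eqref{enlim} holds with an expectation on the right.

We claim that $m$ and $p$ do not depend on $\omega$. Let $\Psi\in\mathcal T$ have mean zero, and put $\theta=\ep^{3/2}$ and
\[
\Psi^\ep(t,x)=\Psi\big(\tau_{(x+\sqrt{2\sigma}W_t)/\ep}\,\omega\big),\qquad\Theta(t,x)=\int_0^te^{-(t-s)/\theta}\Psi^\ep(s,x)\,ds .
\]
Then $\Theta$ is adapted, $\partial_t\Theta=\Psi^\ep-\Theta/\theta$, and $D^k\Theta=O(\theta\ep^{-k})$. The spectral measure $\varsigma$ of $\Psi$ has no atom at the origin, by ergodicity. Hence
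\[
\E|\Theta/\theta|^2\le\int_{\R^d}\frac{\varsigma(dk)}{1+\sigma|k|^2\theta\ep^{-2}}\to0 .
\]
Since $\Theta/\theta$ is bounded, $\partial_t\Theta-\Psi^\ep\to0$ in every $L^k$ with $k<\infty$.

Let $\varphi$ be the product of a function in $C_c^\infty((s,T)\times(0,1)^d)$ and a bounded function of $(W_t)_{t\le s}$. Testing the second equation of \eqref{mfg} with $\varphi\Theta$ gives
\[
\E\iint m^\ep\varphi\,\partial_t\Theta=O(\ep^{1/2}).
\]
Next apply Lemma \ref{lem:cross}(ii) to the field $(C_1\ep^{1/2}\chi(t)\pm\partial_{x_i}(\varphi\Theta),0)$. Here $\chi$ is a cutoff equal to one on the support of $\varphi$, and $C_1$ is large enough to make the density nonnegative. After an integration by parts in $x_i$, \eqref{bounds} gives
\[
\E\iint\partial_{x_i}u^\ep\,\varphi\,\partial_t\Theta=O(\ep^{1/2}).
\]
Replacing $\partial_t\Theta$ by $\Psi^\ep$ and unfolding, we get $\E\iint m\varphi\Psi=0$ and $\E\iint p\,\varphi\Psi=0$. This proves the claim.

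It follows that $\langle X\cdot Y\rangle=\ol X\cdot\ol Y$. So \eqref{chain} holds with an expectation in the middle term, and we obtain $Y=A(X)$, \eqref{strong} and the energy identity for the limit. Now $w=B(p,m,\omega)$ and $a\le-H(p,m,\omega)$, with equality where $m>0$. Averaging in $\omega$ shows that $(\ol u,\ol m)$ solves the limit system.

Since $m=\ol m$ is unchanged by unfolding, \eqref{strong} gives $m^\ep\to\ol m$ in $L^1$. Step 4 above gives \eqref{conv3}.
\end{proof}

\section{The rate of convergence}

\begin{theorem}\label{thm:rate}
In the setting of Theorem \ref{thm:micro}, let $(m_0^\ep,g^\ep)=(m_0,g)$, and assume \eqref{iid}, \eqref{quant} and \eqref{besov}. There is $\alpha=\alpha(d,q,r,\mu)>0$ such that
\[
\E\|Y^\ep-\ol Y\|_*+\E\sup_{0\le t\le T}\mathbf d_1(m^\ep(t),\ol m(t))\le C\ep^\alpha .
\]
If there are no point marks, then also, for $\lambda\in(0,1]$,
\[
\Pb\big(\|Y^\ep-\ol Y\|_*>C\ep^\alpha+\lambda\big)\le2\exp\big(-C^{-1}\lambda^{2/\alpha}\ep^{-d}\big).
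\]
\end{theorem}

The shift $\zeta$ is known at time $0$. By \eqref{mart}, a solution is therefore still a solution after conditioning on almost any value of $\zeta$. From now on $\zeta$ is fixed, and the constants do not depend on it. We write $U=(-1,1)^{1+d}$.

\subsection*{Coupling two environments}
We recall Marton's inequality \cite{Ma}. Let $P$ be a product probability on $N$ standard Borel factors, and let $P'$ be another probability. There is a coupling of $P'$ and $P$ under which the expected number of differing coordinates is at most $(\frac N2\operatorname{Ent}(P'|P))^{1/2}$. It is built from successive maximal couplings, so it depends measurably on $P'$.

\begin{lemma}\label{lem:couple}
Let $L\ge2$, and let $G=(G^1,\dots,G^n)$ be a function of the marks with $\E|G^j|\le1$ for all $j$. There is a coupling $(\omega_1,\omega_2)$ of two copies of the marks with the following properties.

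{\rm(i)} For $|t|\le L$ and $i=1,2$, the marks of $\omega_i$ revealed after time $t$ are independent of the marks of both copies revealed up to time $t$.

{\rm(ii)} $\big|\E[G^j(\omega_1)\,|\,\omega_2]-\E G^j\big|\le C/L$ almost surely, for all $j$.

{\rm(iii)} $\E\big|\{y\in U:A(\cdot,\tau_{Ly}\omega_1)\ne A(\cdot,\tau_{Ly}\omega_2)\}\big|\le C(nL^{-d}\log L)^{1/2}$.
\end{lemma}

\begin{proof}
Split the marks into blocks $\Xi_0,\dots,\Xi_{k_*}$, with $k_*\le CL$. The first block contains the line marks and the point marks earlier than $-L-\ell$. Then comes one block for each lattice time in $[-L-\ell,L]$. The last block contains the rest.

Call a mark \emph{active} if it can affect $A(\cdot,\tau_{Ly}\omega)$ for some $y\in U$. By \eqref{env} and \eqref{iid}, each block has at most $CL^d$ active marks.

Let $G_k=\E[G\,|\,\Xi_0,\dots,\Xi_k]$, evaluated on the first copy, and let $G_{-1}=\E G$. Let $R_k$ be $G_k$ rounded down to $L^{-2}\Z^n$. An integer-valued variable with first absolute moment at most $2L^2$ has entropy at most $C\log L$. So $R_k$ has entropy at most $Cn\log L$.

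Suppose that the blocks of index less than $k$ have been sampled in both copies, and call them the past. Sample block $k$ of $\omega_1$ independently of the past. Let $P$ be the law of its active marks, and let $P'$ be their conditional law given the past and $R_k$. The mean of $\operatorname{Ent}(P'|P)$ is a conditional mutual information with $R_k$, so it is at most $Cn\log L$.

Use Marton's coupling of $P'$ and $P$ to sample the active marks of block $k$ of $\omega_2$ from those of $\omega_1$. Sample the other marks of that block independently. Then block $k$ of $\omega_2$ has the correct law and is independent of the past and of $R_k$. On average, at most $C(L^dn\log L)^{1/2}$ of its active marks differ from those of $\omega_1$.

Each new block of either copy is independent of the past, which gives (i). A point mark affects a subset of $U$ of measure at most $CL^{-d-1}$, and a line mark one of measure at most $CL^{-d}$. Summing over the blocks gives (iii).

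The later blocks of $\omega_2$ are independent of everything sampled up to stage $k$. Hence
\[
\E[R_k\,|\,\text{past},\omega_2]=\E[R_k\,|\,\text{past}],\qquad\text{while}\qquad\E[G_k\,|\,\text{past}]=G_{k-1}.
\]
So each component of $\E[G_k-G_{k-1}\,|\,\omega_2]$ is at most $2L^{-2}$ in absolute value. Summing over $k$ gives (ii).
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:rate}]
By \eqref{quant}, \eqref{flux} and Young's inequality, there is $C_0$ such that, for all $\theta\in(0,1]$,
\begin{equation}\label{young}
|Y_1-Y_2|\le\theta\sN+C_0\theta^{-1/\mu}\big(\sM+2K\sN^{1-\mu}\one_{A(\cdot,\omega_1)\ne A(\cdot,\omega_2)}\big).
\end{equation}
Let $(u_i,X_i,Y_i)$ be normalized solutions at the scales $\ep_1=\ep$ and $\ep_2=\ep/2$, and let $e_i=X_i\cdot Y_i$. The main part of the proof is the estimate
\begin{equation}\label{cauchy}
\E\|Y_2-\E Y_1\|_*\le C\ep^\alpha .
\end{equation}

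We use small parameters $\ep\ll\delta\ll h\ll\eta$, and put $L=h/\ep$ and $h_i=L\ep_i$. Fix $0\le\varphi\in C_c^\infty(U)$ with integral one and $|D\varphi|^{r'}\le C\varphi^{r'-1}$. For a field $F_i$ attached to solution $i$, write $F_i^z(y)=F_i(z+h_iy)$. For $z=(t,x)$ with $\eta/2<t<T-\eta/2$, define the deterministic quantities
\begin{align*}
\Gamma(z)&=\E\Big|\int_U\varphi\,(Y_2^z-\E Y_1^z)\Big|, & \mathcal N(z)&=\E\int_U\varphi\big(1+\Phi(Y_1^z)+\Phi(Y_2^z)\big),\\
J_{ij}(z)&=-\frac1{h_i}\int_U\E u_i^z\ \D_0\varphi\cdot\E Y_j^z, & \mathcal M(z)&=\E\int_U\varphi\,(e_1^z+e_2^z)-J_{12}(z)-J_{21}(z).
\end{align*}

\emph{Step 1: continuity.} Under any coupling of the two solutions, and for $|k|\le h$,
\begin{equation}\label{bilinear}
\E\int_U|u_i^{z+k}-u_i^z|\,|Y_j^z|\le Ch^{-C}|k|^\alpha .
\end{equation}
To see this, split $u_i$ into $u_i-u_i^\rho$ and $u_i^\rho$. By \eqref{transl} and the bound on $Y_j$ in $L^{\gamma'}$, the first part contributes at most $Ch^{-C}\rho^{1/q'}$.

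For the second part, \eqref{transl} shows that $\sup_x|u_i^\rho(\cdot+k)-u_i^\rho|$ has norm at most $C\rho^{-d}|k|^\alpha$ in $L^r(dt\,d\Pb)$. Since the mass is one, \eqref{flux} shows that $\int|Y_j|\,dx$ is bounded in $L^{r'}(dt\,d\Pb)$. Taking for $\rho$ a small power of $|k|$ proves \eqref{bilinear}.

As a consequence, $\Gamma$, $\mathcal N$ and $\mathcal M$ change by at most $Ch^{-C}\ep^\alpha$ when $z$ moves by a vector $k=O(\ep)$. For $J_{ij}$, substitute $y\mapsto y-k/h_j$ and use \eqref{bilinear} with independent copies. The other terms only need the smoothness of $\varphi$.

\emph{Step 2: comparison on one box.} Let $z\in\ep\Z^{1+d}$ with $x\in[0,1)^d$. Then $z/\ep_i\in\Z^{1+d}$, so $\tau_{-z/\ep_i}$ preserves $\zeta$ and the law of the marks. We realize solution $i$ in the environment $\tau_{-z/\ep_i}\omega_i$.

The fields $u_i^z$ and $Y_i^z$ at time $s\in(-1,1)$ then depend only on the marks of $\omega_i$ revealed up to time $Ls$. Let $O_h$ be the set of $z$ for which $x$ is within $2h$ of the boundary of $[0,1]^d$. Outside $O_h$,
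\[
Y_i^z(y)=A\big(X_i^z(y),\tau_{Ly}\omega_i\big)\qquad\text{for }y\in U .
\]

Divide $U$ into equal cubes of side about $\delta$, and let $\Pi$ denote averaging on these cubes. Let $G$ consist of $\int_U\varphi Y_1^z$ and of the values of $\Pi u_1^z$ and $\Pi(\D_0\varphi\cdot Y_1^z)$. It has at most $C\delta^{-d-1}$ components, each with first moment at most $C\delta^{-C}$. We couple $\omega_1$ and $\omega_2$ by Lemma \ref{lem:couple}, applied to a multiple of $G$.

By (i) of that lemma, during the time interval of the box each $u_i$ is a subsolution in the joint filtration. Because $h_1/\ep_1=h_2/\ep_2$, the field $z+h_iy\mapsto Y_j^z(y)$ is an adapted flow with viscosity $\ep_i\nu$. So Lemma \ref{lem:cross}(iii) gives, for $i\ne j$,
\[
\E\int_U\varphi X_i^z\cdot Y_j^z\ge-\frac1{h_i}\E\int_Uu_i^z\,\D_0\varphi\cdot Y_j^z-Ch^{-C}\ep .
\]

We transform the integral on the right in three steps. By \eqref{bilinear}, replacing $u_i^z$ by $\Pi u_i^z$ costs at most $Ch^{-C}\delta^\alpha$. The integral is then a sum of products of a component of $G(\omega_1)$ and a function of $\omega_2$. By Lemma \ref{lem:couple}(ii), factoring the expectations costs at most $C\delta^{-C}\ep$. Finally we remove $\Pi$, using \eqref{bilinear} for independent copies. The result is $J_{ij}(z)$. Therefore
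\[
\E\int_U\varphi\,(X_1^z-X_2^z)\cdot(Y_1^z-Y_2^z)\le\mathcal M(z)+Ch^{-C}\delta^\alpha+C\delta^{-C}\ep .
\]

Conditioning on $\omega_2$ and using Lemma \ref{lem:couple}(ii) once more, we also have
\[
\Gamma(z)\le\E\int_U\varphi\,|Y_1^z-Y_2^z|+C\delta^{-C}\ep .
\]
Now multiply \eqref{young} by $\varphi$ and integrate. Outside $O_h$, the term with the indicator is at most $C\delta^{-C}\ep^\alpha$, by H\"older's inequality and Lemma \ref{lem:couple}(iii). In $O_h$ it is at most $C\mathcal N(z)^{1-\mu}$. We conclude that
\begin{equation}\label{local}
\Gamma\le\theta\mathcal N+C_0\theta^{-1/\mu}\big(\mathcal M+C\one_{O_{2h}}\mathcal N^{1-\mu}+Ch^{-C}\delta^\alpha+C\delta^{-C}\ep^\alpha\big).
\end{equation}
This inequality no longer involves the coupling. By Step 1, it extends from the lattice points to all $z$ with $\eta\le t\le T-\eta$.

\emph{Step 3: summing the boxes.} Let $\chi(t)$ increase from $0$ to $1$ on $[\eta,2\eta]$, decrease from $1$ to $0$ on $[T-2\eta,T-\eta]$, and be locally constant elsewhere, with $|\chi''|\le C\eta^{-2}$. We show that
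\begin{equation}\label{global}
\iint\chi\mathcal M\le C\big(\eta^\mu+\eta^{-2}h^\alpha+h^{-2}\ep\big).
\end{equation}
Denote expectations by hats. With viscosity $\ep_i\nu$, $\wh u_i$ is a deterministic subsolution with field $\wh X_i$, and $\wh Y_i$ is a deterministic flow.

Let $s$ be the time component of $y$. A change of variables gives
\[
\iint\chi J_{ij}=-\frac1{h_i}\iint\wh u_i(z)\int_U\chi(t-h_is)\,\D_0\varphi(y)\cdot\wh Y_j\big(z+(h_j-h_i)y\big)\,dy\,dz .
\]
For fixed $z$, test the equation of $y\mapsto\wh Y_j(z+(h_j-h_i)y)$ with $\chi(t-h_is)\varphi(y)$. Its second-order term has a coefficient of size $\ep/h$, because $|h_j-h_i|=h/2$. Using also \eqref{transl}, we find
\begin{equation}\label{J}
\begin{split}
\iint\chi J_{ij}&=\iint\wh u_i(z)\int_U\chi'(t-h_is)\,\varphi(y)\,\wh m_j\big(z+(h_j-h_i)y\big)\,dy\,dz+O(h^{-2}\ep)\\
&=\iint\chi'\,\wh u_i\wh m_j+O(\eta^{-2}h^\alpha+h^{-2}\ep).
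\end{split}
\end{equation}

Next apply \eqref{product} to $\wh u_i$ and $\wh Y_j^h$. The source is $(\ep_j-\ep_i)\nu\Delta\wh m_j^h$, which is $O(h^{-2}\ep)$ in $L^q$. We use the interval $[0,t]$ where $\chi'(t)>0$ and the interval $[t,T]$ where $\chi'(t)<0$, and integrate against $|\chi'(t)|$. Then we remove the mollifier from the terms without $\wh X_i$, by \eqref{besov} and \eqref{transl}. This gives
\[
\int\wh u_i(0)m_0-\int g\,\wh m_j(T)\le\iint\chi'\,\wh u_i\wh m_j+\iint(1-\chi)\,\wh X_i\cdot\wh Y_j^h+C(\eta^{-1}h^\alpha+h^{-2}\ep).
\]
By \eqref{energy}, the left sides for $(i,j)=(1,2)$ and $(2,1)$ add up to $\iint(\wh e_1+\wh e_2)$.

To bound the terms with $1-\chi$, apply the first part of \eqref{quant} to independent copies of the two solutions, at points $(t,x)$ and $(t,x')$. Take expectations, and integrate against $1-\chi(t)$ times the mollifier at $x-x'$. By H\"older's inequality,
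\[
\iint(1-\chi)\big(\wh X_1\cdot\wh Y_2^h+\wh X_2\cdot\wh Y_1^h\big)\le\iint(1-\chi)(\wh e_1+\wh e_2)+C\eta^\mu .
\]
The last two inequalities yield
\[
\iint\chi\,(\wh e_1+\wh e_2)\le\iint\chi'\,(\wh u_1\wh m_2+\wh u_2\wh m_1)+C(\eta^\mu+\eta^{-1}h^\alpha+h^{-2}\ep).
\]
Since $\iint\chi\int_U\varphi\,\wh e_i^{\,z}=\iint\chi\,\wh e_i+O(h/\eta)$, this and \eqref{J} prove \eqref{global}.

\emph{Step 4: the dyadic sum.} By the definition of $\|\cdot\|_*$ and the bound on $Y_i$ in $L^{\gamma'}$,
\[
\E\|Y_2-\E Y_1\|_*\le\iint\chi\Gamma+C(\eta^{1/\gamma}+h/\eta).
\]
We have $\iint\chi\mathcal N\le C$ and $|O_{2h}|\le Ch$. So \eqref{local} and \eqref{global} give
\[
\E\|Y_2-\E Y_1\|_*\le C\theta+C\theta^{-1/\mu}\big(\eta^\mu+\eta^{-2}h^\alpha+h^{-C}\delta^\alpha+\delta^{-C}\ep^\alpha\big).
\]
All the exponents depend only on $d$, $q$, $r$ and $\mu$. We take for $\eta$, $h$ and $\delta$ successively larger powers of $\theta$, and for $\theta$ a small power of $\ep$. This proves \eqref{cauchy} for small $\ep$. For the other values it follows from \eqref{bounds}.

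Apply \eqref{cauchy} at the scales $2^{-k}\ep$. The means $\E Y^{2^{-k}\ep}$ converge in $\|\cdot\|_*$ to a limit within $C\ep^\alpha$ of $\E Y^\ep$, and $Y^{2^{-k}\ep}$ converges in mean to the same limit. By Theorem \ref{thm:micro}, this limit is $\ol Y$ for almost every $\zeta$. Thus $\E\|Y^{\ep/2}-\ol Y\|_*\le C\ep^\alpha$. Together with \eqref{d1}, this proves the first assertion.

\emph{Step 5: concentration.} Suppose that there are no point marks. Then everything is known at time $0$, and $Y^\ep$ is almost surely the flow of the deterministic problem with the sampled coefficients. It depends on at most $C\ep^{-d}$ marks.

Consider two configurations that differ in $k$ of these marks. By \eqref{energy} and Lemma \ref{lem:cross}(i), their solutions satisfy $\iint\sM\le0$. Their coefficients differ on a set of measure at most $Ck\ep^d$. Hence \eqref{young} shows that their flows are within $C(k\ep^d)^\alpha$ in $L^1(Q)$.

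For large $C_1$, the event $E_1=\{\|Y^\ep-\ol Y\|_*\le C_1\ep^\alpha\}$ has probability at least $1/2$. Suppose that $E_2=\{\|Y^\ep-\ol Y\|_*>C_1\ep^\alpha+\lambda\}$ has positive probability. Apply Marton's inequality to the laws conditioned on $E_1$ and on $E_2$. This gives configurations in the two events with $k\le C(\ep^{-d}\log(2/\Pb(E_2)))^{1/2}$. Therefore
\[
\lambda\le C\big(\ep^d\log(2/\Pb(E_2))\big)^{\alpha/2},
\]
which is the second assertion.
\end{proof}

\end{document}
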